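# Sharp bounds for the number of homotopy classes of harmonic spheres and minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li proved that harmonic maps of energy at most $A$ from stratified 2-spheres to a closed manifold lie in finitely many homotopy classes. We show that the number of classes is at most $e^{CA}$. We extend this bound to stratified minimal surfaces of every genus, and show that the extension is sharp jointly in area and genus. In particular, an area bound alone, with no bound on the genus, leaves only finitely many classes up to adding trivial handles. We also prove a version for non-conformal maps, which gives a sharp bound on the blow-up time of the harmonic map flow.

## 1. Introduction

Throughout, $(N,g_N)$ is a closed connected Riemannian manifold, isometrically embedded in a Euclidean space. Surfaces are closed, connected and oriented unless stated otherwise. We write $E(u)=\frac12\int|du|^2$ for the energy and $\tau(u)$ for the tension field. Constants $c,C>0$ depend only on $N$ unless stated otherwise, and may change from line to line.

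### Previous results

Maps $S^2\to N$ of bounded energy can lie in infinitely many homotopy classes [5, 1]. For harmonic maps of $S^2$, finiteness follows from Parker's bubble tree theorem [12]. Qing and Tian [13] extended bubble tree convergence to maps with tension bounded in $L^2$. Chen and Li [1, Theorem 1.1] proved finiteness for harmonic maps of stratified spheres, and deduced finite-time blow-up of geometric flows.

In a fixed genus there is bubble tree compactness for minimal surfaces [3], and for conformal maps of bounded area and Willmore energy [2] (see also [10]). These compactness arguments give neither a bound on the number of classes nor uniformity in the genus.

The quantitative results I know concern other settings.

* Gromov [6] counts homotopy classes in terms of the Lipschitz constant, which energy does not control.
* Van Schaftingen [17] decomposes maps of bounded energy into pieces taken from a set of doubly exponential size. The way the pieces are joined is not controlled, and finiteness of classes is deduced when $\pi_1N$ has finite orbits on $\pi_2N$.
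* Kahn and Markovic [7], improving on Masters [8], bound the number of $\pi_1$-injective surfaces of genus $g$ in a closed hyperbolic 3-manifold by $(Cg)^{2g}$.

### Definitions

Maps $f:\Sigma\to N$ and $f':\Sigma'\to N$ are in the same *class* if $f$ is homotopic to $f'\circ\psi$ for some orientation-preserving homeomorphism $\psi$. For spheres, classes are free homotopy classes.

A *stabilization* of $f$ is a composition $f\circ\pi$, where $\pi:\Sigma'\to\Sigma$ collapses some disjoint subsurfaces, each with one boundary circle, to points. In other words, we add handles (possibly none) on which the map is constant. The class of a stabilization depends only on the class of $f$ and the genus of $\Sigma'$. To compare two stabilizations, homotope $f$ to be constant on a disc containing all the points involved.

A *stratified surface* $X$ is a connected space obtained from finitely many closed Riemann surfaces $S_i$ by identifying finitely many points. Replacing each singular point with $k$ branches by a *collar*, that is, a sphere with $k$ holes, gives an oriented surface $\hat X$. The map $\phi:\hat X\to X$ collapsing the collars is the normalization of [1]. The genus of $X$ is that of $\hat X$, and the class of $u:X\to N$ is that of $u\circ\phi$.

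A continuous map $u:X\to N$ is *conformal* if it is smooth and weakly conformal on each $S_i$. Any number of constant components is allowed. Put
$$\mathbf M(u)=\sum_i\Big(\operatorname{Area}(u|_{S_i})+\int_{S_i}|\tau(u)|\Big).$$
For an immersion this is $\int(1+|H|)\,dA$. We call $u$ *minimal* if it is also harmonic on each $S_i$. In that case $\mathbf M(u)=\operatorname{Area}(u)=E(u)$. Harmonic maps of $S^2$ are weakly conformal, so every harmonic map of a stratified sphere is minimal.

Fix a triangulation $K$ of $N$, with $q$ vertices. A *model* is a surface obtained by gluing triangles along their sides, with its vertices labelled by vertices of $K$. We require the labels of each triangle to span a simplex of $K$, and repeated labels are allowed. A model defines a map to $N$ by affine extension.

The *complexity* $\kappa(f)$ is the least number of triangles in a model that has a stabilization in the class of $f$.

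### New results

**Theorem 1.** *There is a constant $C=C(N)$ with the following properties.*

*(a) Every conformal map $u$ from a stratified surface of any genus satisfies $\kappa(u)\le C(1+\mathbf M(u))$.*

*(b) For $g\ge0$ and $A\ge1$, the conformal maps from stratified surfaces of genus $g$ with $\mathbf M(u)\le A$ lie in at most*
$$e^{CA}\,m^{2m}\ \text{ classes},\qquad m=\min\{g,CA\},\quad 0^0=1 .$$
*In particular, harmonic maps from stratified spheres with energy at most $A$ lie in at most $e^{CA}$ homotopy classes.*

*(c) The classes in (b), for all genera together, are stabilizations of at most $(2A)^{CA}$ maps.*

The case of harmonic spheres makes the theorem of Chen and Li quantitative. Part (b) also contains the Kahn–Markovic upper bound. Indeed, a $\pi_1$-injective surface in a closed hyperbolic 3-manifold has a minimal representative of area at most $4\pi(g-1)$.

Let $\mathcal N(g,A)$ be the number of classes of genus $g$ that contain a minimal map of area at most $A$.

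**Theorem 2.** *There is a metric on $N_0=(S^1\times S^2)\,\#\,(S^1\times S^2)$, and a number $A_0$, such that for all $g\ge0$ and $A\ge A_0$,*
$$c\big(A+m\log(1+m)\big)\le\log\mathcal N(g,A)\le C\big(A+m\log(1+m)\big),\qquad m=\min\{g,A\}.$$
*The lower bound uses only smooth domains. For $g=0$ it uses only totally geodesic immersed spheres.*

In positive genus, conformality cannot simply be dropped. Harmonic maps $T^2\to S^1\to N_0$ onto closed geodesics represent infinitely many classes, and each has energy less than $1$ for a suitable flat torus. On a fixed domain, however, neither conformality nor harmonicity is needed.

**Theorem 3.** *Let $\Sigma$ be a Riemannian surface. There is $C=C(\Sigma,N)$ such that every smooth $u:\Sigma\to N$ satisfies*
$$\kappa(u)\le C\,(1+E(u))\,\sqrt{\log\big(2+\|\tau(u)\|_{L^2}\big)} .$$

**Corollary 4.** *Let $T$ be the maximal time of smooth existence of a flow starting at $u_0:\Sigma\to N$, and let $\kappa=\kappa(u_0)$.*

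*(a) For the harmonic map flow, put $\Lambda=1+E(u_0)$. If $\kappa\ge C\Lambda$, then*
$$T\le4\Lambda\exp(-c\kappa^2/\Lambda^2).$$
*Here $c$ and $C$ depend on $\Sigma$ and $N$.*

*(b) The power $\kappa^2$ is optimal: there are maps $S^2\to N_0$ with bounded energy, $\kappa\to\infty$ and $T\ge\exp(-C\kappa^2)$.*

*(c) For the mean curvature flow of an immersion of area $a$, in any genus and codimension, $\kappa\ge C(1+a)$ implies $T\le Ca^2/\kappa^2$.*

In a fixed genus only finitely many classes have complexity below a given bound. So along any sequence of pairwise non-homotopic spheres of bounded energy (respectively area), the blow-up times tend to zero. The conclusion in [1] is that they are finite.

## 2. Counting models

The following count is in the spirit of [7].

**Lemma 5.** *For $s\ge1$, at most $C^sm^{2m}$ classes of genus $g$ have complexity at most $s$, where $m=\min\{g,s\}$. There are at most $C^ss^{2s}$ models with at most $s$ triangles.*

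*Proof.* Consider a model of genus $h$ with $t$ triangles. Gluing the triangles only along a spanning tree of the dual graph gives a triangulated $(t+2)$-gon. The remaining edges form a connected ribbon graph $G$ with one face and $(t+2)/2$ edges. By Euler's formula, a spanning tree of $G$ omits exactly $2h$ edges. In particular $4h\le t+2$, and so $h\le t$.

Walk around this spanning tree. Record an opening or closing bracket at the first or second passage along a tree edge. Record a star at each half-edge not in the tree. The resulting word of length $t+2$, together with the pairing of its $4h$ stars, determines $G$.

There are at most $3^{t+2}$ words, $(4h)^{2h}$ pairings, $4^t$ triangulations of the face, and $q^{t+2}$ labellings. So there are at most $C^th^{2h}$ such models. Sum over $t\le s$ and $h\le\min\{g,s\}$. Each model of genus at most $g$ yields one class of genus $g$ by stabilization. $\square$

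## 3. Pictures

For a vertex $\alpha$ of $K$, let $\operatorname{St}(\alpha)$ be its open star, the set where the barycentric coordinate of $\alpha$ is positive. We use two elementary facts.

**(F1)** *Let $f,f':\Sigma\to N$. If for each $x$ some open star contains both $f(x)$ and $f'(x)$, then $f$ and $f'$ are homotopic.*

Indeed, both are linearly homotopic to the map whose barycentric coordinates are proportional to $\min\{f_\alpha,f'_\alpha\}$.

**(F2)** *Suppose compact sets $F_\alpha$ cover $\Sigma$, and $\{\alpha:x\in F_\alpha\}$ spans a simplex for every $x$. Then some map sends each $F_\alpha$ into $\operatorname{St}(\alpha)$.*

Indeed, small open neighbourhoods $U_\alpha\supset F_\alpha$ have the same intersection pattern. Take as barycentric coordinates a partition of unity whose $\alpha$-th function is positive exactly on $U_\alpha$.

A *picture* on $\Sigma$ is a decomposition into finitely many compact connected subsurfaces with disjoint interiors, called *regions*, each labelled by a vertex of $K$. We require that:

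* the union of the boundaries is the disjoint union of a trivalent graph and some *circles*;
* distinct regions that meet have different labels;
* the labels of the regions containing any one point span a simplex.

The vertices of the graph are called *triple points*. A picture *carries* $f$ if $f$ sends each region labelled $\alpha$ into $\operatorname{St}(\alpha)$. By (F2) and (F1), every picture carries a map, and this map is unique up to homotopy.

The point of the next lemma is that neither the genus nor the number of circles appears in the bound. Its proof uses the classical bridge move for pictures (cf. [14]).

**Lemma 6.** *If $f$ is carried by a picture with $n$ regions and $t$ triple points, then $\kappa(f)\le C(n+t)$.*

*Proof.* **Step 1: reducing the circles.** Suppose a region $R$, labelled $\alpha$, has two distinct circles in its boundary with the same label $\beta$ on their other sides. Join these circles by a thin band in $R$. Relabel the band $\beta$ and merge it with the adjacent regions labelled $\beta$.

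The band joins distinct boundary components of $R$, so the rest of $R$ stays connected. The new picture therefore has at most $n$ regions, the same triple points, and one circle fewer.

The band meets only regions labelled $\alpha$ or $\beta$. So (F2) applies to the unions of equally labelled regions from both pictures, and gives a map carried by both. Hence the homotopy class is unchanged.

Repeat this move as long as possible. At the end each region borders at most $q$ circles, so there are at most $qn$ circles.

**Step 2: removing handles.** In the interior of each region of positive genus, collapse a subsurface with one boundary circle that contains all of its genus. This gives a map $\pi:\Sigma\to\Sigma_0$ and a picture on $\Sigma_0$ with planar regions. Let $f_0$ be carried by this picture. Then $f_0\circ\pi$ is carried by the picture on $\Sigma$. So $f$ is homotopic to a stabilization of $f_0$.

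**Step 3: triangulating.** If there is only one region, $f_0$ is null-homotopic and we are done. Otherwise put one vertex on each circle. The boundaries then form a graph with $e\le\frac32t+qn$ edges.

A planar region with $b$ boundary components and $s$ boundary edges can be cut along $b-1$ arcs into a polygon with $s+2(b-1)\le3s$ sides. Coning off these polygons decomposes $\Sigma_0$ into at most $6e$ triangles. Subdivide barycentrically, to get at most $36e$ triangles. Give the barycentre of each open cell $\sigma$ the label $\lambda(\sigma)$ of some region containing $\sigma$.

Each small triangle has one vertex of the unsubdivided complex, and all three of its labels come from regions containing that vertex. So they span a simplex, and we have a model $f_1$. If $x\in\sigma$, then both $f_0(x)$ and $f_1(x)$ lie in $\operatorname{St}(\lambda(\sigma))$. By (F1), $f_0$ is homotopic to $f_1$. $\square$

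## 4. A genus-independent bound on complexity

Fix $\varepsilon>0$ such that every ball of radius $30\varepsilon$ in $N$ lies in an open star. For a smooth map $f:\Sigma\to N$, let $d_f(x,y)$ be the infimum of the lengths of $f\circ\sigma$ over paths $\sigma$ from $x$ to $y$. Define
$$\mathcal H(f)=\inf\sum_i\operatorname{diam}_{d_f}U_i ,$$
where the infimum is over finite covers of $\Sigma$ by sets $U_i$ of $d_f$-diameter at most $\varepsilon/4$.

**Proposition 7.** *For every surface $\Sigma$ and every smooth $f:\Sigma\to N$,*
$$\kappa(f)\le C\big(1+\operatorname{Area}(f)+\mathcal H(f)\big),\qquad C=C(N).$$

We build a picture from a Voronoi decomposition with random additive weights. Such weights were used for graph decompositions by Miller, Peng and Xu [9]. The averaging plays the same role as in the Federer–Fleming deformation theorem. We use one weight for each vertex of $K$, rather than one for each centre, so that no doubling property of $d_f$ is needed.

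*Proof.* **Step 1: centres.** Take an admissible cover $\{U_i\}$ of total diameter at most $\mathcal H(f)+1$. Let $Z$ be a maximal set of points at mutual $d_f$-distance at least $\varepsilon$.

Suppose $|Z|\ge2$ and $z\in Z$. Since $\Sigma$ is connected, $d_f(z,\cdot)$ takes every value in $[0,\varepsilon/4]$. So the sets $U_i$ meeting the closed $\varepsilon/4$-ball about $z$ have total diameter at least $\varepsilon/4$. No $U_i$ meets two of these balls. Hence in all cases
$$|Z|\le 1+4(\mathcal H(f)+1)/\varepsilon .\tag{1}$$

Let $\gamma=f^*g_N+\eta\gamma_0$, where $\gamma_0$ is any metric on $\Sigma$. For small $\eta>0$ we have $\operatorname{Area}(\gamma)\le\operatorname{Area}(f)+1$. By compactness, for small $\eta$ every point is also at $\gamma$-distance less than $\varepsilon$ from $Z$.

**Step 2: a fine triangulation.** There is a piecewise flat metric $\gamma'$ with $\gamma\le\gamma'\le4\gamma$. To obtain it, subdivide a smooth triangulation at edge midpoints many times, and give each triangle the flat metric with $3/2$ times its side lengths. The map $f$ is 1-Lipschitz for $\gamma'$.

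By compactness there is an integer $J$ with the following property. Every point is joined to $Z$ by a path of $\gamma'$-length less than $2\varepsilon$, made of at most $J$ segments, each lying in one flat triangle.

Let $L$ be a large integer and put $\delta=\varepsilon/L$. Cut each flat triangle into convex cells by a square grid of mesh $\delta$. Declare all corners of all cells to be vertices, and cone off each cell from an interior point. Call the resulting triangulation $\mathcal T$. For $z\in Z$, let $z'$ be a vertex of a cell containing $z$. For $L$ large:

1. every edge of $\mathcal T$ has length at most $2\delta$;
2. $\mathcal T$ has at most $17\operatorname{Area}(\gamma)L^2/\varepsilon^2$ triangles;
3. every vertex is joined to some $z'$ by a path of at most $10L$ edges.

The first claim is clear. For the second, the cells away from the edges of the flat triangles are squares, and give at most $4\operatorname{Area}(\gamma')/\delta^2$ triangles. The other cells give $O(L)$ triangles as $L\to\infty$.

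For the third, a segment of length $\ell$ is covered by a chain of at most $2\ell/\delta+3$ cells, in which consecutive cells share a vertex. Two vertices of one cell are at most two edges apart. So $2(4L+3J+2)\le10L$ edges suffice.

**Step 3: random labels.** Give each $z\in Z$ a colour $\alpha$, a vertex of $K$ with $B(f(z),30\varepsilon)\subset\operatorname{St}(\alpha)$. For each colour $\alpha$ that occurs, let $d_\alpha(v)$ be the number of edges from the vertex $v$ to the nearest $z'$ of colour $\alpha$.

Order the colours, and choose independent weights $w_\alpha$ uniformly from $\{1,\dots,L\}$. Let $\lambda(v)$ be the first colour that minimizes $d_\alpha(v)+w_\alpha$.

Label the dual cell of $v$ by $\lambda(v)$, and merge adjacent dual cells with equal labels. By claim 3, $d_{\lambda(v)}(v)\le11L$. So the dual cell of $v$ lies within distance $2\delta(11L+2)\le26\varepsilon$ of a centre of colour $\lambda(v)$, and $f$ maps it into $\operatorname{St}(\lambda(v))$.

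We have thus obtained a picture that carries $f$. Its triple points correspond to the triangles of $\mathcal T$ with three different labels.

*There are at most $|Z|$ regions.* Suppose $\lambda(v)=\alpha$ and $d_\alpha(v)>0$. Move to a neighbour at which $d_\alpha$ is smaller by one. No other $d_\beta$ decreases by more than one, so the neighbour is also labelled $\alpha$. Continuing in this way, we see that every region contains some $z'$.

*There are few triple points.* Fix a triangle and one of its vertices $v$. If its labels are three distinct colours $\alpha_1,\alpha_2,\alpha_3$, then each number $d_{\alpha_i}(v)+w_{\alpha_i}$ exceeds $\min_\beta(d_\beta(v)+w_\beta)$ by at most $2$. Given $w_{\alpha_1}$, this leaves at most five values for each of $w_{\alpha_2}$ and $w_{\alpha_3}$. So the triangle has three different labels with probability at most $25q^3/L^2$.

By claim 2, some choice of weights gives at most $425\,q^3\operatorname{Area}(\gamma)/\varepsilon^2$ triple points. Lemma 6 and (1) finish the proof. $\square$

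## 5. Proof of Theorem 1

We use the following consequence of the Michael–Simon inequality.

**Topping's lemma** [16, Lemma 1.2]. *There is a universal $\delta_0>0$ with the following property. For any closed surface immersed in a Euclidean space, any point $x$ of it, and any $R>0$, the intrinsic balls satisfy*
$$\sup_{0<r\le R}\frac1r\int_{B(x,r)}|H|\,dA\ge\delta_0\qquad\text{or}\qquad\operatorname{Area}B(x,R)\ge\delta_0R^2 .$$

**Lemma 8.** *If $f:S\to N$ is a smooth weakly conformal map of a closed Riemann surface, then $\mathcal H(f)\le C\,\mathbf M(f)$.*

*Proof.* Let $\iota$ be a conformal embedding of $S$ in a Euclidean space, which exists by Nash's theorem. Then $F=(f,\eta\iota)$ is a conformal immersion for $\eta>0$, and its intrinsic distance dominates $d_f$.

Put $\mu=(1+|H_F|)\,dA_F$. With respect to any conformal metric on $S$ we have $|H_F|\,dA_F=|\Delta F|\,dA$ and $|\Delta f|\le|\tau(f)|+C|df|^2$. Hence
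$$\lim_{\eta\to0}\mu(S)=\operatorname{Area}(f)+\int|\Delta f|\le C\,\mathbf M(f).$$

Apply Topping's lemma to $F$ with $R=\varepsilon/24$. In either case, each $x$ has a radius $r_x\le R$ with $\mu(B(x,r_x))\ge c\,r_x$. By the Vitali lemma, there are finitely many disjoint such balls whose triples cover $S$. The triples have diameters at most $\varepsilon/4$, and total diameter at most $C\mu(S)$. Now let $\eta\to0$. $\square$

Let $u:X\to N$ be a conformal map of a stratified surface. Choose $\phi$ to be a diffeomorphism away from the collars, with all derivatives vanishing along their boundaries. Then $f=u\circ\phi$ is smooth, and $\operatorname{Area}(f)=\operatorname{Area}(u)$.

Each collar has $d_f$-diameter zero. Paths in $S_i$ can be perturbed to avoid the singular points. So on the preimage of the regular part of $S_i$, the distance $d_f$ is at most $d_{u|S_i}$. Therefore
$$\mathcal H(f)\le\sum_i\mathcal H(u|_{S_i})\le C\,\mathbf M(u).$$
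Proposition 7 now gives (a), and Lemma 5 gives (b) and (c). $\square$

## 6. Proof of Theorem 2

The upper bound follows from Theorem 1(b).

**The metric.** Let $P$ be a pair of pants with a metric that is a product near the boundary. Let $D$ be a disc with an $O(2)$-invariant metric that is a product near $\partial D=S^1$. The product metrics on the two pieces of
$$N_0=\partial(P\times D)=(P\times S^1)\cup(\partial P\times D)$$
fit together smoothly. Since $P\times D$ is a 4-ball with two 1-handles, $N_0$ is $(S^1\times S^2)\#(S^1\times S^2)$.

The projection to $P$ identifies $\pi_1N_0$ with the free group $F=\langle x,y\rangle$, where $x$ and $y$ represent two boundary curves of $P$. The universal cover is $\tilde N_0=\partial(\tilde P\times D)$. Each boundary line $b$ of $\tilde P$ gives a properly embedded line $\ell_b=b\times\{0\}$ in $\tilde N_0$. Let $b_1$ and $b_2$ be the boundary lines with stabilizers $\langle x\rangle$ and $\langle y\rangle$.

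**Exponentially many classes.** For $\omega\in F$, let $c_\omega$ be a shortest arc in $\tilde P$ from $b_1$ to $\omega b_2$. It exists because $F$ acts cocompactly and the boundary lines form a locally finite family. Since $\partial\tilde P$ is geodesic, $c_\omega$ is a geodesic that meets $\partial\tilde P$ only at its ends, and orthogonally. Its length is at most $C(1+|\omega|)$, where $|\omega|$ is the word length. Hence
$$S_\omega=(c_\omega\times S^1)\cup(\partial c_\omega\times D)$$
is a smooth totally geodesic sphere in $\tilde N_0$, of area at most $C(1+|\omega|)$. It meets each of $\ell_{b_1}$ and $\ell_{\omega b_2}$ once, transversally, and it misses every other $\ell_b$.

Suppose the projections of $S_\omega$ and $S_{\omega'}$ to $N_0$ are homotopic. Then $S_{\omega'}$ is homologous to a translate of $S_\omega$. Intersection numbers with the lines $\ell_b$ show that $(b_1,\omega'b_2)$ is a translate of $(b_1,\omega b_2)$. This means that $\omega'\in\langle x\rangle\omega\langle y\rangle$.

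The same argument applies after composing each sphere with a fixed holomorphic map $\Sigma_g\to S^2$ of degree two, where $\Sigma_g$ has genus $g$. The intersection numbers are simply doubled.

The $2^j$ elements $ywx$, with $w$ a positive word of length $j$, lie in distinct double cosets. Therefore
$$\mathcal N(g,A)\ge e^{cA}\qquad\text{for all }g\ge0,\ A\ge A_0.\tag{2}$$

**Factorially many classes.** A reflection of $D$ induces an isometry of $N_0$. Its fixed set $S$ is the double of $P$. It is a totally geodesic surface of genus two, and $\pi_1S\to F$ is onto. Let $a$ be its area.

The group $F$ has at least $(d-1)!$ conjugacy classes of subgroups of index $d$. To see this, let $x$ act as a fixed $d$-cycle and $y$ as any permutation, and note that the centralizer of the cycle has order $d$.

Such a subgroup $\Gamma$ determines a cover $S_\Gamma\to S$ of degree $d$ and genus $d+1$, whose fundamental group has image $\Gamma$ in $F$. If $g\ge2d+2$, take a double cover of $S_\Gamma$ with $2g-2-4d\ge2$ branch points. It has genus $g$. It is onto on $\pi_1$, since otherwise it would factor through, and hence equal, an unbranched double cover.

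This gives a minimal map of genus $g$ and area $2da$ whose image on $\pi_1$ is $\Gamma$. The conjugacy class of $\Gamma$ is an invariant of the class of the map. So
$$\mathcal N(g,A)\ge(d-1)!\qquad\text{if }\ d=\big\lfloor\min\{g/2-1,\ A/(2a)\}\big\rfloor\ge1.\tag{3}$$

When $m=\min\{g,A\}$ exceeds a suitable constant, (3) gives $\log\mathcal N\ge c\,m\log(1+m)$, and we average this with (2). For smaller $m$, (2) alone suffices. $\square$

**Remark.** The number $2$ in the exponent of $m^{2m}$ in Theorem 1(b) is also optimal. A hyperbolic surface of genus two has at least $(cg)^{2g}$ inequivalent covers of genus $g$, by [11]. Each has area $4\pi(g-1)$.

## 7. Proof of Theorem 3

In this section constants may depend on $\Sigma$. Put
$$\Lambda=1+E(u),\qquad\Theta=2+\|\tau(u)\|_{L^2}.$$
Multiply the metric of $\Sigma$ by a large constant. We may then assume that the injectivity radius exceeds $100$, and that each ball $B(p,100)$ has a $1.01$-bi-Lipschitz holomorphic coordinate $z$ with $z(p)=0$.

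For a small constant $\eta>0$, define
$$\rho(x)=\sup\Big\{r\le1:\int_{B(x,r)}|du|^2\le\eta^2\Big\}.$$
This function is positive and 1-Lipschitz.

### Step 1: smoothing

We smooth $u$ at scale $\rho$, in the manner of Schoen and Uhlenbeck [15], to prove
$$\kappa(u)\le C\Big(1+\int_\Sigma\frac{|du|}\rho\Big).\tag{4}$$

Cover $\Sigma$ by finitely many balls $B_i=B(x_i,\rho_i/20)$, where $\rho_i=\rho(x_i)$ and the balls $\frac13B_i$ are disjoint. On $10B_i$ we have $\rho_i/2\le\rho\le3\rho_i/2$. So the balls $10B_i$ have bounded overlap. Put $a_i=\rho_i^{-1}\int_{10B_i}|du|$. Then
$$a_i\le C\eta,\qquad\sum_i a_i\le C\int_\Sigma|du|/\rho .$$

Let $\{\chi_i\}$ be a smooth partition of unity with $\operatorname{supp}\chi_i\subset2B_i$ and $|d\chi_i|\le C/\rho_i$. Let $\bar u_i$ be the mean of $u$ on $B_i$, and put $w=\sum\chi_i\bar u_i$.

If $2B_j$ meets $B_i$, then $B_j\subset10B_i$ and the two radii are comparable. The Poincaré inequality therefore gives
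$$|dw|\le Ca_i/\rho_i,\qquad\operatorname{dist}(w,N)\le C\eta\qquad\text{on }B_i.$$
For small $\eta$, the nearest-point projection $v$ of $w$ to $N$ is a smooth map.

To see that $v$ is homotopic to $u$, let $u_s(x)$ be the mean of $u$ on $B(x,s\rho(x))$ for $0<s\le\frac14$, and let $u_0=u$. The Poincaré inequality gives $\operatorname{dist}(u_s,N)\le C\eta$ and $|u_{1/4}-w|\le C\eta$. So the homotopy $u_s$, followed by the linear homotopy to $w$, can be projected to $N$.

The $d_v$-diameter of $B_i$ is at most $Ca_i$, which is at most $\varepsilon/4$ for small $\eta$. Also $\operatorname{Area}(v|_{B_i})\le Ca_i^2\le Ca_i$. Proposition 7, applied to $v$, gives (4).

### Step 2: concentration points

Choose points $p_1,p_2,\dots$ successively. At each stage, minimize $\rho$ among the points $p$ whose open ball $B(p,\rho(p))$ misses the earlier balls $B(p_i,\rho(p_i))$. Each chosen ball has radius $1$ or satisfies $\int|du|^2=\eta^2$. So the process ends with a set $Z$ of at most $C\Lambda$ points.

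Given $x$, let $B(p_i,\rho(p_i))$ be the first chosen ball that meets $B(x,\rho(x))$. Then $\rho(p_i)\le\rho(x)$. Hence $d_Z:=\operatorname{dist}(\cdot,Z)$ satisfies $d_Z<2\rho\le2$. By (4), it remains to prove
$$\int_\Sigma\frac{|du|}{d_Z}\le C\Lambda\sqrt{\log\Theta}.\tag{5}$$

### Step 3: good and bad scales

Put $r_j=2^{-j}$. Choose $Z_0\subset Z_1\subset\dots\subset Z$, where $Z_j$ is a maximal $r_j$-separated subset of $Z$. Let $j(p)$ be the first $j$ with $p\in Z_j$. For each pair $(p,j)$ with $p\in Z_j$, set
$$R(p,j)=\{x:\ 4r_j\le d_Z(x)\le d(x,p)\le9r_j\}.$$
These sets cover $\Sigma\setminus Z$, and $\int_{R(p,j)}d_Z^{-2}\le C$.

Let $J$ be the least integer with $r_J\le\Lambda^{-1/2}\Theta^{-3/2}$. Call a pair $(p,j)$ *good* if

1. $j>J$;
2. $j\ge j(p)+6$;
3. no $p'\in Z$ satisfies $r_j/2\le d(p,p')\le40r_j$.

Call all other pairs *bad*.

Since $|Z_j|\le C\min\{\Lambda,4^j\}$, at most $C\Lambda\log\Theta$ pairs violate condition 1. At most $6|Z|$ pairs violate condition 2.

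Suppose $(p,j)$ satisfies condition 2 and violates condition 3. Take $p''\in Z_{j+2}$ within $r_j/4$ of the offending point $p'$. Then $0<d(p,p'')<41r_j<r_{j-6}$. As $p\in Z_{j-6}$, we get $j-6<j(p'')\le j+2$. A given $p''$ therefore arises from at most eight values of $j$. For each of these it arises from boundedly many $p$, because $Z_j$ is $r_j$-separated.

So at most $C\Lambda$ pairs violate condition 2 or 3, and at most $C\Lambda\log\Theta$ pairs are bad. By the Cauchy–Schwarz inequality, the union of the bad sets $R(p,j)$ contributes at most $C\Lambda\sqrt{\log\Theta}$ to (5).

### Step 4: the necks

For a good pair put $R^*(p,j)=\{r_j\le d(\cdot,p)\le20r_j\}$. On this set $r_j/2\le d_Z\le20r_j$. It follows that the sets $R^*(p,j)$ have bounded overlap and lie in $\Omega=\{d_Z\le20r_J\}$.

For each $p$, divide the good values of $j$ into maximal runs of consecutive integers. Each run starts at $J+1$, or just after a violation of condition 2 or 3. So there are at most $C\Lambda$ runs in total.

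Consider a run $j_1\le j\le j_2$. An infinite run is treated by letting $j_2\to\infty$. In the coordinate $z=e^{s+i\theta}$ centred at $p$, put
$$Q=\{3r_{j_2}\le|z|\le10r_{j_1}\},\qquad Q'=\{2r_{j_2}\le|z|\le15r_{j_1}\}.$$
With unions taken over the run, $\bigcup R(p,j)\subset Q\subset Q'\subset\bigcup R^*(p,j)$. On $Q'$ the functions $|z|$ and $d_Z$ are comparable.

The flat cylinder has the fundamental solution $G=\frac1{4\pi}\log(\cosh s-\cos\theta)$, and $\partial_\theta G$ is integrable. Hence $\|\psi_\theta\|_{L^1}\le C\|\Delta\psi\|_{L^1}$ for every smooth compactly supported $\psi$ on the cylinder.

Apply this to $\psi=\chi(s)(u-\bar u(s))$. Here $\bar u$ is the mean in $\theta$, and $\chi$ is a cutoff supported in $Q'$ and equal to $1$ on $Q$. The two components of $Q'\setminus Q$ are cylinders of fixed length. Using the Poincaré inequality on circles, we get, in the cylinder metric,
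$$\int_Q|u_\theta|\le C\int_{Q'}|\Delta u|+C\int_{Q'\setminus Q}|du|\le C+C\int_{Q'}\big(|du|^2+|\tau(u)|\big).$$
The last integral is conformally invariant.

As in [4, 12], the radial derivative is controlled through the Hopf differential
$$\Phi=\big(|u_s|^2-|u_\theta|^2-2i\langle u_s,u_\theta\rangle\big)(ds+i\,d\theta)^2.$$
Indeed, $|u_s|\le|u_\theta|+|\Phi|^{1/2}$ in the cylinder metric. Return to the metric of $\Sigma$ and sum over the runs. The good sets then contribute to (5) at most
$$C\Lambda+C\int_\Omega|\tau(u)|+C\int_\Omega\frac{|\Phi|^{1/2}}{d_Z}.\tag{6}$$

Since $\operatorname{Area}(\Omega)\le C\Lambda r_J^2\le C\Theta^{-3}$, the second term of (6) is at most $C$.

For the third term, use the standard inequality $|\bar\partial\Phi|\le C|du||\tau(u)|$. The Cauchy kernel is locally in $L^{3/2}$, so
$$\|\Phi\|_{L^{3/2}}\le C\big(\|\Phi\|_{L^1}+\|\bar\partial\Phi\|_{L^1}\big)\le C\Lambda\Theta .$$
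Also $\int_\Omega d_Z^{-3/2}\le C|Z|\,r_J^{1/2}$. By Hölder's inequality and the choice of $J$,
$$\int_\Omega\frac{|\Phi|^{1/2}}{d_Z}\le C(\Lambda\Theta)^{1/2}\Lambda^{2/3}r_J^{1/3}\le C\Lambda .$$
Thus (6) is at most $C\Lambda$. This proves (5), and with it Theorem 3. $\square$

## 8. Proof of Corollary 4

Complexity is constant along a smooth flow.

**(a)** Let $C_0$ be the constant of Theorem 3, and suppose $\kappa\ge2C_0\Lambda$. The energy does not increase along the flow. So at every time
$$2+\|\tau\|_{L^2}\ge\exp\big(\kappa^2/(C_0\Lambda)^2\big)\ge e^4 .$$
Hence $\|\tau\|_{L^2}^2\ge\frac14\exp\big(2\kappa^2/(C_0\Lambda)^2\big)$. The claim follows from $\int_0^T\|\tau\|_{L^2}^2\,dt\le E(u_0)$.

**(b)** We use the long-neck construction of [5, 1], with the notation of Section 6. Represent the sphere $S_\omega$ with $\omega=1$ by a smooth map $\sigma$ from a disc to $\tilde N_0$, equal to a point $o$ near the boundary.

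View $S^2$ conformally as the cylinder $[0,L^2]\times S^1$ with two discs attached. Map the discs by $\sigma$ and $y^L\sigma$. Map the cylinder to a path from $o$ to $y^Lo$ that has speed at most $C/L$ and is constant near its ends. Let $u_L:S^2\to N_0$ be the projection of this map. Then $E(u_L)\le C$, and $|du_L|\le Ce^{L^2}$ in the round metric.

Along the flow, the Bochner formula gives $(\partial_t-\Delta)|du|^2\le C(|du|^2+|du|^4)$. The flow continues as long as $|du|$ stays bounded. So the maximum principle yields $T\ge e^{-CL^2}$.

The lift of $u_L$ has intersection number $\pm1$ with both $\ell_{b_1}$ and $y^L\ell_{b_1}$. Take a smooth map $N_0\to\mathbb R/\mathbb Z$ inducing $x\mapsto0$, $y\mapsto1$. It lifts to a Lipschitz function on $\tilde N_0$ that is $O(1)$ on the first line and $L+O(1)$ on the second. So for large $L$ the two lines are at distance at least $cL$.

Every map homotopic to $u_L$ therefore has a lift of diameter at least $cL$. A model sphere with $t$ triangles has lifts of diameter at most $Ct$. Thus $\kappa(u_L)\ge cL$, and $T\ge\exp(-C\kappa(u_L)^2)$.

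**(c)** Let $C_0$ be the constant of Theorem 1(a), and suppose $\kappa\ge2C_0(1+a)$. The area $a(t)$ does not increase, so $\int|H|\ge\kappa/(2C_0)$ at every time. By the Cauchy–Schwarz inequality,
$$\frac{d}{dt}a(t)^2=-2a(t)\int|H|^2\le-2\Big(\int|H|\Big)^2\le-\frac{\kappa^2}{2C_0^2}.$$
Hence $T\le2C_0^2a^2/\kappa^2$. $\square$

## References

1. J. Chen, Y. Li, *Homotopy classes of harmonic maps of the stratified 2-spheres and applications to geometric flows*, arXiv:1311.3022.
2. J. Chen, Y. Li, *Bubble tree of a class of conformal mappings and applications to Willmore functional*, arXiv:1112.1818.
3. J. Chen, G. Tian, *Compactification of moduli space of harmonic mappings*, Comment. Math. Helv. 74 (1999).
4. W. Ding, G. Tian, *Energy identity for a class of approximate harmonic maps from surfaces*, Comm. Anal. Geom. 3 (1995).
5. F. Duzaar, E. Kuwert, *Minimization of conformally invariant energies in homotopy classes*, Calc. Var. PDE 6 (1998).
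6. M. Gromov, *Homotopical effects of dilatation*, J. Differential Geom. 13 (1978).
7. J. Kahn, V. Markovic, *Counting essential surfaces in a closed hyperbolic three-manifold*, Geom. Topol. 16 (2012).
8. J. Masters, *Counting immersed surfaces in hyperbolic 3-manifolds*, Algebr. Geom. Topol. 5 (2005).
9. G. Miller, R. Peng, S. C. Xu, *Parallel graph decompositions using random shifts*, Proc. SPAA 2013.
10. A. Mondino, T. Rivière, *Immersed spheres of finite total curvature into manifolds*, arXiv:1305.6205.
11. T. Müller, J.-C. Puchta, *Character theory of symmetric groups and subgroup growth of surface groups*, J. London Math. Soc. 66 (2002).
12. T. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996).
13. J. Qing, G. Tian, *Bubbling of the heat flows for harmonic maps from surfaces*, Comm. Pure Appl. Math. 50 (1997).
14. C. Rourke, *Presentations and the trivial group*, in Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722 (1979).
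15. R. Schoen, K. Uhlenbeck, *A regularity theory for harmonic maps*, J. Differential Geom. 17 (1982).
16. P. Topping, *Relating diameter and mean curvature for submanifolds of Euclidean space*, Comment. Math. Helv. 83 (2008).
17. J. Van Schaftingen, *Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps*, arXiv:1811.01706.
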